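\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{claim}[thm]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rL}{\operatorname{L}}

\begin{document}

\title[Strong primeness via projective frames]{Strong primeness for orbit equivalence relations via projective frames}
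\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drimbe and Houdayer that free ergodic probability measure preserving actions of Zariski dense discrete subgroups of simple algebraic groups generate strongly prime equivalence relations. The proof rests on a weak-$\ast$ limit, an average, and the fact that the projective linear group acts properly on projective frames. It needs no amenable subrelations, algebraic hulls, measurable selections or von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

All equivalence relations in this paper are countable, Borel and probability measure preserving (pmp), and they are considered up to null sets.

\subsection*{Introduction}

An ergodic equivalence relation with infinite classes is \emph{prime} if it is not a direct product of two such relations. Zimmer \cite{Zi81} proved that free ergodic pmp actions of lattices in noncompact connected simple Lie groups with finite center generate prime relations. Analogous results were obtained by Adams \cite{Ad92} for hyperbolic groups and by Kida \cite{Ki05} for mapping class groups.

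Drimbe and Houdayer \cite{DH24} introduced a stronger property, modeled on one that Isono \cite{Is16} had studied for ${\rm II_1}$ factors. An ergodic relation $\mathscr R$ is \emph{strongly prime} if every identification $\mathscr R \times \mathscr S \cong \mathscr T_1 \times \mathscr T_2$, with $\mathscr S, \mathscr T_1, \mathscr T_2$ ergodic, satisfies
$$\mathscr T_1 \times \id \preceq_{\mathscr R \times \mathscr S} \id \times \mathscr S \quad \text{or} \quad \id \times \mathscr T_2 \preceq_{\mathscr R \times \mathscr S} \id \times \mathscr S.$$
Here $\preceq$ denotes intertwining of subrelations (Definition \ref{defn-intertwining}). They established this property for actions of Zariski dense discrete subgroups of simple algebraic groups and derived unique prime factorization results from it.

Their proof, the only one we know of, develops Zimmer's method. It starts from an amenable ergodic subrelation of each factor and reduces the orbit cocycle to a proper algebraic subgroup on their product. It then propagates the reduction to $\mathscr T_1 \times \mathscr T_2$ by comparing minimal measurable fields of algebraic subgroups. This requires the local closedness of orbits on varieties and on spaces of measures, the description of stabilizers of measures in \cite{BDL14}, the Chabauty and Wijsman topologies, the Jankov--von Neumann theorem, the conjugacy theory of maximal compact subgroups, and intertwining results for von Neumann algebras. The purpose of this paper is to give a proof that uses none of these.

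\subsection*{Statement of the main results}

We fix once and for all a local field $k$ of characteristic zero, a $k$-isotropic almost $k$-simple algebraic $k$-group $\mathbf G$, and a Zariski dense discrete subgroup $\Gamma < \mathbf G(k)$. The result that we reprove is the main theorem of \cite{DH24}.

\begin{letterthm}[Drimbe--Houdayer]\label{thm-main}
Every essentially free ergodic pmp action $\Gamma \curvearrowright (X, \nu)$ generates a strongly prime equivalence relation.
\end{letterthm}

It is a special case of the following statement about cocycles, in which no ergodicity is assumed.

\begin{letterthm}\label{thm-cocycle}
Let $\mathscr T = \mathscr T_1 \times \mathscr T_2$ be a product of two equivalence relations, defined on $(Z, \zeta) = (Z_1 \times Z_2, \zeta_1 \otimes \zeta_2)$, and let $\alpha : \mathscr T \to \Gamma$ be a Borel cocycle. Suppose that for each $\gamma \in \Gamma$, some element $\theta_\gamma$ of the full group $[\mathscr T]$ satisfies $\alpha(\theta_\gamma z, z) = \gamma$ for almost every $z \in Z$. Then
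$$\mathscr T_1 \times \id_{Z_2} \preceq_{\mathscr T} \ker(\alpha) \quad \text{or} \quad \id_{Z_1} \times \mathscr T_2 \preceq_{\mathscr T} \ker(\alpha).$$
\end{letterthm}

Theorem \ref{thm-cocycle} also applies to groups that have $\Gamma$ as a quotient.

\begin{lettercor}\label{cor-quotient}
Let $\Delta$ be a countable group, $\pi : \Delta \to \Gamma$ a surjective homomorphism and $\Delta \curvearrowright (X, \nu)$ an essentially free pmp action. If its orbit equivalence relation $\mathscr R$ splits as $\mathscr T_1 \times \mathscr T_2$, then $\mathscr T_1 \times \id$ or $\id \times \mathscr T_2$ intertwines inside $\mathscr R$ into the orbit equivalence relation of $\ker(\pi)$.
\end{lettercor}

For $\Delta = \Gamma \times \Lambda$, this recovers \cite[Theorem 3.6]{DH24} (arXiv numbering). That result underlies the factorization theorems for product groups in \cite{DH24}, and its original proof needs an additional construction of hyperfinite subrelations.

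\subsection*{Comments on the proofs}

Suppose that the first alternative of Theorem \ref{thm-cocycle} fails. Then $\alpha$ tends to infinity along a sequence of transformations of $Z_1$. In a linear representation of $\Gamma$, the rescaled values of $\alpha$ degenerate to singular matrices. Their images produce a field of measures on a projective space, which is $\mathscr T_2$-equivariant because the two factors commute. We average this field over $\mathscr T_1$. It stays $\mathscr T_2$-equivariant, and its \emph{supports} become equivariant under all of $\mathscr T$. Zariski density then forces the supports to contain projective frames. Since $\Gamma$ acts properly on frames, the second alternative holds.

Several ingredients come from earlier work. The minimal norm argument in Claim \ref{claim-escape} is the one behind Popa's intertwining criterion \cite{Po03}. Degenerating matrices are Furstenberg's tool, and Lemma \ref{lem-density} is a known form of his version of Borel's density theorem (see \cite{Fu76, BDL14}), for which we include a proof. Using a sequence that escapes to infinity to constrain whatever commutes with it goes back at least to Ozawa \cite{Oz03}. Boutonnet, Ioana and Peterson \cite{BIP18} carried out this idea with Grassmannians in their theory of proper proximality, which Fern\'andez Quero and Toyosawa \cite{FT26} study for measured groupoids. Finally, frames play the role that triples of boundary points play in negative curvature, as in \cite{Ad92}.

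Proper proximality passes to direct products, so it cannot yield primeness by itself. The step that completes the argument here, and replaces the minimal fields of subgroups of \cite{Zi81, DH24}, is the averaging in Claim \ref{claim-average} combined with Lemma \ref{lem-frames}.

\section{Preliminaries}

\subsection{Equivalence relations}

Let $\mathscr T$ be an equivalence relation on a standard probability space $(Z, \zeta)$. Its full group $[\mathscr T]$ is the group of Borel automorphisms of $Z$ with graph in $\mathscr T$; these preserve $\zeta$. By the Feldman--Moore theorem \cite{FM75}, the classes of $\mathscr T$ are the orbits of a countable subgroup of $[\mathscr T]$. A subrelation $\mathscr S_0 \leq \mathscr S$ has \emph{bounded index} if the number of $\mathscr S_0$-classes in an $\mathscr S$-class is essentially bounded.

A \emph{cocycle} is a Borel map $\alpha : \mathscr T \to \Gamma$ with $\alpha(z, z')\alpha(z', z'') = \alpha(z, z'')$. Its kernel is the subrelation $\ker(\alpha) = \alpha^{-1}(e)$.

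Let $\Omega$ be a locally compact second countable $\Gamma$-space. A \emph{field of measures} on $\Omega$ is a family $(\mu_z)_{z \in Z}$ of finite Borel measures on $\Omega$ such that $z \mapsto \mu_z(B)$ is Borel for each Borel set $B$. It is \emph{nonzero} if $\mu_z \neq 0$ on a nonnull set. Given $\alpha$ and $\mathscr S \leq \mathscr T$, it is \emph{$\mathscr S$-equivariant} if
$$\mu_z = \alpha(z, z')_\ast \mu_{z'} \quad \text{for all } (z, z') \in \mathscr S.$$
It suffices to check this almost everywhere along each element of a countable group generating $\mathscr S$, since we may then set $\mu_z = 0$ on an invariant null set.

\subsection{Popa's intertwining theory for equivalence relations}

We need only the definition. It is due to Ioana \cite[Lemma 1.7]{Io11} and is the one used in \cite{DH24}.

\begin{defn}\label{defn-intertwining}
For subrelations $\mathscr S, \mathscr K \leq \mathscr T$, we write $\mathscr S \preceq_{\mathscr T} \mathscr K$ if there are a nonnull $\mathscr S$-invariant set $Y_0 \subset Z$ and a subrelation $\mathscr S_0 \leq \mathscr S$ with the following property. Every nonnull set $Y_1 \subset Y_0$ contains a nonnull set $U$ such that $\mathscr S_0|_U$ has bounded index in $\mathscr S|_U$ and $(\theta \times \theta)(\mathscr S_0|_U) \subset \mathscr K$ for some Borel injection $\theta : U \to Z$ with graph in $\mathscr T$.
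\end{defn}

The action $\Gamma \curvearrowright \Omega$ is \emph{proper} if the set $F_C = \{\gamma \in \Gamma \mid \gamma C \cap C \neq \emptyset\}$ is finite for each compact set $C \subset \Omega$.

\begin{lem}\label{lem-proper}
Let $\alpha : \mathscr T \to \Gamma$ be a cocycle and $\mathscr S \leq \mathscr T$. If some proper $\Gamma$-space $\Omega$ carries a nonzero $\mathscr S$-equivariant field of measures $(\mu_z)_z$, then $\mathscr S \preceq_{\mathscr T} \ker(\alpha)$.
\end{lem}

\begin{proof}
Take $Y_0 = \{z \mid \mu_z \neq 0\}$ and $\mathscr S_0 = \mathscr S \cap \ker(\alpha)$. Let $Y_1 \subset Y_0$ be nonnull. As $\Omega$ is $\sigma$-compact, there is a compact set $C \subset \Omega$ for which
$$U = \{z \in Y_1 \mid \mu_z(C) > \tfrac12 \mu_z(\Omega)\}$$
is nonnull. If $(z, z') \in \mathscr S|_U$, then $C$ and $\alpha(z, z')C$ both carry more than half of the mass of $\mu_z$, so $\alpha(z, z') \in F_C$. The $\mathscr S_0|_U$-classes in the $\mathscr S|_U$-class of $z$ are the fibers of $z' \mapsto \alpha(z, z')$, so there are at most $|F_C|$ of them. Thus Definition \ref{defn-intertwining} holds with $\theta = \id_U$.
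\end{proof}

\subsection{Algebraic groups}

The group $\mathbf G$ is connected, semisimple and of positive dimension, and its proper normal $k$-subgroups are finite. In particular, $\Gamma$ is countably infinite. By a \emph{representation} we mean a finite dimensional algebraic representation of $\mathbf G$ over $k$, and irreducibility is understood over $k$.

\begin{facts}\label{facts-algebraic}
The following properties are standard.
\begin{itemize}
\item[$(\rm i)$] Every representation is a direct sum of irreducible ones.
\item[$(\rm ii)$] If $W$ is irreducible and $v \in W$ is nonzero, then $\Gamma v$ is not contained in a finite union of hyperplanes of $W$.
\item[$(\rm iii)$] If $W$ is a nontrivial representation, then each compact subset of $\PGL(W)$ contains the images of only finitely many elements of $\Gamma$.
\end{itemize}
\end{facts}

\begin{proof}
$(\rm i)$ This is Weyl's theorem on semisimple groups in characteristic zero.

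$(\rm ii)$ Suppose that $\ell_1, \dots, \ell_r \in W^*$ and that $g \mapsto \ell_1(gv) \cdots \ell_r(gv)$ vanishes on $\Gamma$. By Zariski density it vanishes on $\mathbf G$. Since $\mathbf G$ is an irreducible variety, one factor $g \mapsto \ell_i(gv)$ vanishes on $\mathbf G$. The irreducibility of $W$ gives $\ell_i = 0$.

$(\rm iii)$ As $\mathbf G$ has no nontrivial characters, the kernel of $\mathbf G \to \mathbf{PGL}(W)$ is a proper normal $k$-subgroup, so it is finite. A homomorphism of linear algebraic groups with finite kernel is a finite morphism. Hence each affine coordinate on $\mathbf G$ is a root of a monic polynomial whose coefficients are regular functions on $\mathbf{PGL}(W)$. The coordinates are therefore bounded on the preimage in $\mathbf G(k)$ of a compact set. This preimage is then compact, and it meets the discrete subgroup $\Gamma$ in a finite set.
\end{proof}

\subsection{Measures on projective spaces}

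For a finite dimensional $k$-vector space $E$, we write $\Gr(E)$ for the compact metrizable space of its subspaces of all dimensions, and $\PP(E)$ for the space of its lines.

Let $W$ be a nontrivial irreducible representation and $d = \dim W$. A \emph{frame} is a $(d+1)$-tuple of lines in $W$, any $d$ of which span $W$. The frames form an open set $\Omega_W \subset \PP(W)^{d+1}$. The group $\PGL(W)$ acts simply transitively on $\Omega_W$, and the orbit maps are homeomorphisms by Cramer's rule. By Facts \ref{facts-algebraic}$(\rm iii)$, \emph{the action $\Gamma \curvearrowright \Omega_W$ is proper}.

For a finite measure $\mu$ on $\PP(W)$, let
$$I(\mu) \subset \Sym^d(W^*)$$
be the space of homogeneous polynomials of degree $d$ that vanish on $\supp(\mu)$. It depends only on the measure class of $\mu$, and $I(\gamma_\ast \mu) = \gamma I(\mu)$ for $\gamma \in \Gamma$.

The map $I$ is Borel for the weak-$\ast$ topology. Indeed, the function
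$$(\mu, P) \mapsto \int_{\PP(W)} \frac{|P(v)|}{\|v\|^d} \, {\rm d}\mu([v])$$
is continuous and vanishes exactly when $P \in I(\mu)$. So $\{\mu \mid I(\mu) \cap C \neq \emptyset\}$ is closed for each compact set $C \subset \Sym^d(W^*)$, and the sets $\{L \mid L \cap C \neq \emptyset\}$ generate the Borel structure of $\Gr(\Sym^d(W^*))$.

\begin{lem}\label{lem-frames}
If $\mu \neq 0$ and $I(\mu)$ is $\Gamma$-invariant, then $\mu^{\otimes(d+1)}(\Omega_W) > 0$.
\end{lem}

\begin{proof}
Pick $[v] \in \supp(\mu)$. Since $I(\mu)$ is $\Gamma$-invariant, its elements vanish on $\Gamma v$. By Facts \ref{facts-algebraic}$(\rm ii)$, none of them is a product of $d$ nonzero linear forms. In other words, $\supp(\mu)$ cannot be covered by $d$ hyperplanes. So it contains points $[v_1], \dots, [v_d]$ given by a basis of $W$, and also a point $[v_0]$ outside the $d$ coordinate hyperplanes of this basis. The frame $([v_0], \dots, [v_d])$ lies in the support of $\mu^{\otimes(d+1)}$, and $\Omega_W$ is open.
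\end{proof}

The Pl\"ucker embedding lets us pass from Grassmannians to these projective spaces.

\begin{lem}\label{lem-plucker}
Let $E$ be a representation. There are finitely many $\Gamma$-invariant open sets $B_j \subset \Gr(E)$, nontrivial irreducible representations $W_j$ and continuous $\Gamma$-equivariant maps $p_j : B_j \to \PP(W_j)$ such that every subspace of $E$ that is not $\Gamma$-invariant belongs to some $B_j$.
\end{lem}

\begin{proof}
Write $\bigwedge E = W_0 \oplus W_1 \oplus \dots \oplus W_r$, where $\mathbf G$ acts trivially on $W_0$ and $W_1, \dots, W_r$ are nontrivial and irreducible. For $1 \leq j \leq r$, let $B_j$ be the set of $L \in \Gr(E)$ such that the line $\bigwedge^{\dim L} L$ has nonzero projection to $W_j$, and let $p_j(L)$ be this projection. If $L$ belongs to no $B_j$, then this line lies in $W_0$, and so $L$ is $\Gamma$-invariant.
\end{proof}

\begin{lem}[Furstenberg]\label{lem-density}
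Let $E$ be a representation. Every $\Gamma$-invariant probability measure on $\Gr(E)$ is concentrated on the $\Gamma$-invariant subspaces.
\end{lem}

\begin{proof}
If not, Lemma \ref{lem-plucker} yields a nonzero finite $\Gamma$-invariant measure $\mu$ on $\PP(W)$ for some nontrivial irreducible $W$. By Lemma \ref{lem-frames}, the restriction of $\mu^{\otimes(d+1)}$ to $\Omega_W$ is a nonzero finite $\Gamma$-invariant measure. A compact set $C \subset \Omega_W$ carrying more than half of its mass satisfies $F_C = \Gamma$. This is impossible, since $\Gamma$ is infinite and acts properly on $\Omega_W$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm-cocycle}}

We abbreviate $\mathscr T_1 \times \id_{Z_2}$ and $\id_{Z_1} \times \mathscr T_2$ to $\mathscr T_1$ and $\mathscr T_2$. Choose countable groups $\Lambda_1$ and $\Lambda_2$ generating these relations, with $\Lambda_i$ acting only on the coordinate $Z_i$. They commute, and the classes of $\mathscr T$ are the orbits of $\Lambda_1 \times \Lambda_2$. We assume that $\mathscr T_1 \npreceq_{\mathscr T} \ker(\alpha)$ and prove that $\mathscr T_2 \preceq_{\mathscr T} \ker(\alpha)$.

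\begin{claim}\label{claim-escape}
There is a sequence $(a_n)_n$ in $\Lambda_1$ such that for each finite set $F \subset \Gamma$, we have $\zeta(\{z \mid \alpha(a_n z, z) \in F\}) \to 0$.
\end{claim}

\begin{proof}
Otherwise, there are a finite set $F \subset \Gamma$ and $\delta > 0$ such that $\zeta(\{z \mid \alpha(az, z) \in F\}) \geq \delta$ for all $a \in \Lambda_1$. Let $\Lambda_1$ act on $Z \times \Gamma$ by $a(z, \gamma) = (az, \alpha(az, z)\gamma)$. This action preserves the product of $\zeta$ with the counting measure, and in $\rL^2(Z \times \Gamma)$ we have
$$\langle \mathbf 1_{a(Z \times \{e\})}, \mathbf 1_{Z \times F} \rangle \geq \delta \quad \text{for all } a \in \Lambda_1.$$
The element $\xi$ of minimal norm in the closed convex hull of the functions $\mathbf 1_{a(Z \times \{e\})}$ is therefore nonzero, and it is $\Lambda_1$-invariant by uniqueness. The measures on $\Gamma$ with densities $|\xi(z, \cdot\,)|^2$ form a nonzero $\mathscr T_1$-equivariant field. Since $\Gamma$ acts properly on itself, Lemma \ref{lem-proper} contradicts our assumption.
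\end{proof}

\begin{claim}\label{claim-limit}
For some nontrivial irreducible representation $W$, there is a nonzero $\mathscr T_2$-equivariant field $(\mu_z)_z$ of measures of mass at most $1$ on $\PP(W)$.
\end{claim}

\begin{proof}
Fix a nontrivial irreducible representation $V$ and set $K = \PP(\End V)$. This compact space contains $\PGL(V)$ as an open subset. Let $\Lambda_2$ act on $Z \times Z \times K$ by
$$b(z, w, [T]) = \big(bz, bw, [\alpha(bz, z) \, T \, \alpha(w, bw)]\big).$$
Since $a_n$ commutes with $\Lambda_2$, the cocycle identity shows that the map
$$Z \to Z \times Z \times K : w \mapsto \big(a_n w, w, [\alpha(a_n w, w)]\big)$$
is $\Lambda_2$-equivariant. So the image $m_n$ of $\zeta$ under this map is $\Lambda_2$-invariant, and both of its marginals on $Z$ equal $\zeta$. Realize the standard Borel space $Z$ as a compact metrizable space. After passing to a subsequence, $m_n$ converges weak-$\ast$ to a probability measure $m$, which has the same two marginals.

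The measure $m$ is again $\Lambda_2$-invariant. Indeed, let $b \in \Lambda_2$, $\varepsilon > 0$, and let $f : Z \times Z \times K \to [0, 1]$ be continuous. By Lusin's theorem, $z \mapsto (bz, \alpha(bz, z))$ is continuous on a compact set $D \subset Z$ with $\zeta(D) > 1 - \varepsilon$. By Tietze's theorem, $f \circ b$ agrees on $D \times D \times K$ with a continuous function $h : Z \times Z \times K \to [0, 1]$. The complement of $D \times D \times K$ has measure at most $2\varepsilon$ for $m$ and for every $m_n$. Since $m_n(f) = m_n(f \circ b)$, we get
$$|m(f \circ b) - m(f)| \leq 2\varepsilon + \lim_n |m_n(h) - m_n(f \circ b)| \leq 4\varepsilon.$$

If $O \subset \PGL(V)$ is open and relatively compact in $\PGL(V)$, then $m_n(Z \times Z \times O) \to 0$ by Claim \ref{claim-escape} and Facts \ref{facts-algebraic}$(\rm iii)$, so $m(Z \times Z \times O) = 0$. Thus, for $m$-almost every $(z, w, [T])$, the operator $T$ is nonzero and not invertible. As $V$ is irreducible, the subspace $T(V)$ is then not $\Gamma$-invariant.

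Push $m$ forward under the Borel map $(z, w, [T]) \mapsto (z, T(V))$. Right multiplication of $T$ by an invertible operator does not change $T(V)$. So the resulting measure on $Z \times \Gr(V)$ is invariant under the maps $(z, L) \mapsto (bz, \alpha(bz, z)L)$, $b \in \Lambda_2$. Its disintegration over $\zeta$ is, by uniqueness, a $\mathscr T_2$-equivariant field $(\kappa_z)_z$ on $\Gr(V)$. Almost every $\kappa_z$ is a probability measure concentrated on subspaces that are not $\Gamma$-invariant. Applying Lemma \ref{lem-plucker} to $V$, we find $j$ such that $\kappa_z(B_j) > 0$ on a nonnull set. Take $W = W_j$ and $\mu_z = (p_j)_\ast(\kappa_z|_{B_j})$.
\end{proof}

Choose numbers $c_a > 0$, $a \in \Lambda_1$, with sum $1$, and define a nonzero field of measures on $\PP(W)$ by
$$\bar\mu_z = \sum_{a \in \Lambda_1} c_a \, \alpha(z, az)_\ast \mu_{az}.$$

\begin{claim}\label{claim-average}
The field $(\bar\mu_z)_z$ is $\mathscr T_2$-equivariant, and $I(\bar\mu_z)$ is $\Gamma$-invariant for almost every $z \in Z$.
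\end{claim}

\begin{proof}
For $b \in \Lambda_2$, we have $\mu_{abz} = \mu_{baz} = \alpha(abz, az)_\ast \mu_{az}$, and therefore
$$\bar\mu_{bz} = \sum_{a \in \Lambda_1} c_a \, \alpha(bz, az)_\ast \mu_{az} = \alpha(bz, z)_\ast \bar\mu_z.$$
For $a' \in \Lambda_1$, the measure
$$\alpha(z, a'z)_\ast \bar\mu_{a'z} = \sum_{a \in \Lambda_1} c_a \, \alpha(z, aa'z)_\ast \mu_{aa'z}$$
is a sum of the same measures as $\bar\mu_z$, with other positive weights. So it has the same null sets as $\bar\mu_z$. Together, these two observations show that
$$I(\bar\mu_z) = \alpha(z, z') \, I(\bar\mu_{z'}) \quad \text{for all } (z, z') \in \mathscr T.$$
In particular, $I(\bar\mu_{\theta_\gamma z}) = \gamma I(\bar\mu_z)$ for each $\gamma \in \Gamma$ and almost every $z$. As $\theta_\gamma$ preserves $\zeta$, the law of $z \mapsto I(\bar\mu_z)$ is a $\Gamma$-invariant probability measure on $\Gr(\Sym^d(W^*))$, where $d = \dim W$. The claim now follows from Lemma \ref{lem-density}.
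\end{proof}

By Claim \ref{claim-average} and Lemma \ref{lem-frames}, the restrictions of the measures $\bar\mu_z^{\otimes(d+1)}$ to $\Omega_W$ form a nonzero $\mathscr T_2$-equivariant field. Since $\Gamma$ acts properly on $\Omega_W$, Lemma \ref{lem-proper} gives $\mathscr T_2 \preceq_{\mathscr T} \ker(\alpha)$. This proves Theorem \ref{thm-cocycle}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

We may assume that $\Gamma$ acts freely on $X$. Let $\mathscr R$ be the orbit equivalence relation, let $\mathscr S$ be an equivalence relation on $(Y, \eta)$, and suppose that $\mathscr R \times \mathscr S \cong \mathscr T_1 \times \mathscr T_2$. Identify these two relations. The formula
$$\alpha\big((\gamma x, y'), (x, y)\big) = \gamma$$
defines a cocycle with kernel $\id_X \times \mathscr S$. Theorem \ref{thm-cocycle} applies with $\theta_\gamma(x, y) = (\gamma x, y)$, and its conclusion is the alternative in the definition of strong primeness. \qed

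\subsection{Proof of Corollary \ref{cor-quotient}}

We may assume that $\Delta$ acts freely on $X$. The kernel of the cocycle $\alpha(gx, x) = \pi(g)$, $g \in \Delta$, is the orbit equivalence relation of $\ker(\pi)$. Apply Theorem \ref{thm-cocycle}, taking for $\theta_\gamma$ any element of $\pi^{-1}(\gamma)$. \qed

\end{document}
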